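\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\full}{\mathit{full}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mch}[1]{\text{$P$-$\mathrm{mch}$}(#1)}

\title{Fully matched column strict fillings and\\ linear extensions of periodic posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Harmse and Remmel reduced the distribution of a two-column pattern $P$ in column strict fillings to the number $\full_n^P$ of $k\times n$ fillings in which all pairs of adjacent columns match $P$. We find the asymptotic form of this number for every $P$. It is a case of a formula $C\rho^n n^{-\alpha}$ for the linear extensions of any periodic poset whose rows are increasing chains. The exponent is that of non-colliding Brownian particles whose masses are the sizes of the factors of $P$. For each $k\ge4$ there are standard tableaux $P$ for which $\full_n^P$ satisfies no linear recurrence with polynomial coefficients. When all skew shapes are allowed we obtain a complete classification: the generating function is D-finite if and only if $P$ has at most two factors or all its factors are single rows. We also give a formula in the case that Harmse and Remmel left open, and a limit law for pattern matches in rectangular standard tableaux.
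\end{abstract}

\section{Introduction}

Write $\mathcal F_{n,k}$ for the set of ways to place $1,\dots,kn$ in a rectangle with $k$ rows and $n$ columns so that every column increases upwards. Rows are numbered from the bottom, and $F(i,j)$ is the entry in row $i$ and column $j$. The fillings whose rows also increase form the set $St_{n^k}$ of standard tableaux. Given $P\in\mathcal F_{\ell,k}$, a \emph{$P$-match} of $F$ is a set of $\ell$ consecutive columns that is order isomorphic to $P$, and $\mch F$ is the number of $P$-matches. When $P$ has two columns, $\full_n^P$ is the number of $F\in\mathcal F_{n,k}$ with $\mch F=n-1$.

Harmse and Remmel \cite{HR} proved that, for a two-column pattern $P$,
\begin{equation}\label{eq:HR}
1+\sum_{n\ge1}\frac{t^n}{(kn)!}\sum_{F\in\mathcal F_{n,k}}x^{\mch F}
=\frac{1-x}{1-x+\sum_{n\ge1}\frac{((x-1)t)^n}{(kn)!}\,\full_n^P}.
\end{equation}
Everything therefore rests on the numbers $\full_n^P$. They found the $P\in St_{2^k}$ for which these all equal $1$, settled the case $k=2$, and announced a formula for one pattern with $k=3$. Let $R_k$ be the tableau whose $i$-th row is $2i-1,\,2i$. They left $R_3$ open, and they named pattern matching in rectangular standard tableaux as their eventual aim.

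The fillings counted by $\full_n^{R_k}$ are the standard tableaux of a shifted strip. Sun \cite{Sun} found a recurrence for $k=3$, and Kauers and Koutschan \cite{KK} guessed recurrences for $k=4,5$. Shifted strips of fixed width satisfy recurrences with constant coefficients \cite{Lopez}. Chan \cite{Chan} extended this, with asymptotics, to periodic posets that have a finite connecting subset. That is essentially the case $m=1$ of our first theorem.

Let $\mathcal T$ be a finite set of triples $(i,i',d)$, with $i,i'\in[k]$ and $d\in\mathbb Z$, that contains $(i,i,1)$ for every $i$. On the cells of the $k\times n$ rectangle impose the relation $(i,j)<(i',j+d)$ whenever $(i,i',d)\in\mathcal T$ and both cells exist. We assume that these relations have no cycle for any $n$. They generate the \emph{periodic poset} $W_n$, and $e(W_n)$ is its number of linear extensions.

Draw an arrow $i\to i'$ for each triple. The strongly connected components $B_1,\dots,B_m$ of this digraph are the \emph{blocks}, and we put $k_s=|B_s|$. We write $s\prec s'$ if $s\ne s'$ and some arrow leads from $B_s$ to $B_{s'}$, and we number the blocks so that this implies $s<s'$. Let $W_{s,n}$ be the periodic poset defined by the rows and triples inside $B_s$. We shall see that $\rho_s=\lim e(W_{s,n})^{1/n}$ is the Perron root of an explicit integer matrix. Set
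\[
H=\Big\{y\in\mathbb R^m:\sum_s k_sy_s=0\Big\},\qquad
K=\{y\in H: y_s>y_{s'}\text{ whenever }s\prec s'\},
\]
and give $H$ the norm $|y|^2=\sum_s k_sy_s^2$. Put $\nu=0$ if $K=H$, and $\nu=1$ if $K$ is a half-line. Otherwise define $\nu>0$ by $\nu(\nu+m-3)=\Lambda$, where $\Lambda$ is the least Dirichlet eigenvalue of the Laplacian on the part of the unit sphere that lies in $K$. A plane wedge of angle $\theta$ has $\nu=\pi/\theta$.

\begin{theorem}\label{thm:asym}
For every periodic poset there is a constant $C>0$ such that
\[
e(W_n)\sim C\rho^n n^{-\alpha},\qquad
\rho=k^k\prod_{s=1}^m\frac{\rho_s}{k_s^{k_s}},\qquad \alpha=\nu+\frac{m-1}{2}.
\]
\end{theorem}

Thus the exponent does not depend on the relations inside a block. Only the number of rows matters, and it acts as the mass of a particle.

We say that $P\in St_{2^k}$ \emph{splits} at $i$ if $P(i,2)<P(i+1,1)$. Cutting $P$ at all its splits, and standardizing the pieces, gives its \emph{factors} $P_1,\dots,P_m$, listed from the bottom. Recall that a power series is \emph{D-finite} if, in each variable, it satisfies a nontrivial linear differential equation with polynomial coefficients. In one variable this means that its coefficients are \emph{P-recursive}, that is, they satisfy a linear recurrence with polynomial coefficients.

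\begin{theorem}\label{thm:rect}
Let $P\in St_{2^k}$ have factors with $k_1,\dots,k_m$ rows. Then $\full_n^P\sim C\rho^nn^{-\alpha}$ as in Theorem \ref{thm:asym}, with $\rho_s=\lim(\full_n^{P_s})^{1/n}$ and $K=\{y_1>\dots>y_m\}$. The series $f^P(t)=\sum_{n\ge1}\full_n^Pt^n$ has the following properties.
\begin{enumerate}
\item It is rational if and only if $m=1$.
\item It is algebraic if $m\le2$. An unambiguous context-free language with exactly $\full_n^P$ words of length $kn$ for all $n\ge1$ exists if and only if $m\le2$.
\item If $m=3$, then $\alpha=1+\pi/\theta$, where $\theta$ is the acute angle with
\[
\tan^2\theta=\frac{k\,k_2}{k_1k_3}.
\]
The series is transcendental, and it is not D-finite unless $\tan^2\theta\in\{\frac13,1,3\}$.
\item It is D-finite if $m=k$.
\end{enumerate}
\end{theorem}

Factor sizes $(k-2,1,1)$ give $\tan^2\theta=k/(k-2)$. Hence \emph{$\full_n^P$ is P-recursive for all $P\in St_{2^k}$ if and only if $k\le3$}. For example, if
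\[
P=\begin{array}{|c|c|}\hline 7&8\\ \hline 5&6\\ \hline 2&4\\ \hline 1&3\\ \hline\end{array}\,,
\qquad\text{then}\qquad
\full_n^P\sim C\,64^n\,n^{-1-\pi/\arctan\sqrt2}.
\]
For this pattern the denominator of (\ref{eq:HR}) is not D-finite. Neither is the generating function of $\mch F$ over rectangular standard tableaux, since $\full_n^P$ is the coefficient of $x^{n-1}t^n$ in it.

For rectangles, Theorem \ref{thm:rect} does not decide D-finiteness in every case. We can decide it for all $P$ once the shape is allowed to vary. Let $\mu\subseteq\lambda$ be partitions with at most $k$ parts, where row $i$ of $\lambda/\mu$ occupies the columns $\mu_i<j\le\lambda_i$. Let $\full^P_{\lambda/\mu}$ count the standard tableaux $F$ of this shape such that $F(i,j)<F(i',j+1)$ is equivalent to $P(i,1)<P(i',2)$ whenever both cells exist. We ask when these numbers have a formula of the same nature as the determinant or the hook formula for unrestricted tableaux.

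\begin{theorem}\label{thm:class}
Let $P\in St_{2^k}$ have $m$ factors. The series
\[
\sum_{\mu\subseteq\lambda}\full^P_{\lambda/\mu}\;u_1^{\lambda_1}\cdots u_k^{\lambda_k}\,v_1^{\mu_1}\cdots v_k^{\mu_k}
\]
is D-finite if and only if $m\le2$ or $m=k$. The same criterion holds for the series of straight shapes $(\mu=\emptyset)$, except possibly when $k=9$ and the factor sizes are $(6,2,1)$.
\end{theorem}

Our method also describes the matches of a pattern of any width in a typical standard tableau. Call a standard tableau \emph{row-reading} if each row lies entirely below the next row in value.

\begin{theorem}\label{thm:law}
Let $P\in St_{\ell^k}$ be any tableau other than the row-reading one, and let $F$ be uniform in $St_{n^k}$. As $n\to\infty$, $\mch F$ converges in distribution, and the probability that $F$ has no $P$-match tends to a positive limit.
\end{theorem}

Finally, we give a formula for $R_k$. Two sets $A,A'$ are \emph{nested} if $\min A<\min A'$ and $\max A'<\max A$.

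\begin{theorem}\label{thm:formula}
For $n\ge2$, $\full_n^{R_k}$ is the sum of $(-1)^{\text{number of nested pairs}}$ over all partitions of $[kn]$ into $k$ sets of size $n$. In particular,
\[
\full_n^{R_3}=\frac{(3n)!}{n!^3}\left(4n(n-1)\sum_{j=0}^n\binom nj\frac{j!^2\,(2n-2-j)!}{(2n+j)!}-\frac{4n-3}{4n-2}\right).
\]
\end{theorem}

The probabilistic input is the work of Denisov and Wachtel \cite{DW} on walks in cones. The passage from an irrational exponent to non-D-finiteness is due to Bostan, Raschel and Salvy \cite{BRS}, and it was applied to walks with long steps in \cite{BBM}. The wedge for three particles of unequal diffusivity appears in Fisher and Gelfand \cite{FG}. Theorem \ref{thm:formula} uses the usual switching of paths \cite{GV}. The main new steps are the reduction of an arbitrary periodic poset to a walk with independent steps, the control of that walk near the walls, and the reductions behind Theorem \ref{thm:class}.

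The paper is arranged as follows. Section 2 contains the background on random walks. We prove Theorems \ref{thm:asym} and \ref{thm:law} in Section 3, and Theorems \ref{thm:rect} and \ref{thm:class} in Section 4. In Section 5 we prove Theorem \ref{thm:formula} and describe what remains open.

\section{Random Walks in Cones}

In this section $H$ is a Euclidean space of positive dimension and $\Gamma$ is a lattice spanning it. Let $Z_0=0,Z_1,\dots$ be a random walk whose independent steps take finitely many values, with mean zero and identity covariance. We assume that the possible steps include $0$ and generate $\Gamma$. Let $\varphi$ be the minimum of finitely many nonzero linear forms, and suppose that $K=\{\varphi>0\}$ is nonempty. Define $\nu$ as above with $m-1=\dim H$, and put $\alpha=\nu+\frac12\dim H$. We also assume:
\begin{enumerate}
\item[(R)] There is $\gamma>0$ such that, for every $x\in K\cap\Gamma$, each of the walks $x+Z$ and $x-Z$ can reach, without leaving $K$, points $y$ of arbitrarily large norm with $\varphi(y)\ge\gamma|y|$.
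\end{enumerate}
Let $p_n(x)$ be the probability that $x+Z_j\in K$ for $0\le j\le n$. Let $q_n(x,y)$ be the probability that this holds and $x+Z_n=y$.

\begin{theorem}[Denisov and Wachtel]\label{thm:DW}
For $x,y\in K\cap\Gamma$ there are positive constants $c(x)$ and $c(x,y)$ such that
\[
p_n(x)\sim c(x)\,n^{-\nu/2},\qquad q_n(x,y)\sim c(x,y)\,n^{-\alpha}.
\]
Conditionally on staying in $K$ up to time $n$, the point $(x+Z_n)/\sqrt n$ converges in law to a distribution with positive density on $K$.
\end{theorem}

These are Theorems 1, 3 and 6 of \cite{DW}, and (R) is the condition there that makes the constants positive. The extendability hypothesis of \cite{DW} is not needed for bounded steps \cite[Remark 4]{DW}, and it was removed for all convex cones in \cite{DW2}. The theorem applies equally to $-Z$.

We need to know that a walk conditioned to return to its starting point avoids the walls, except near the two ends of its time interval.

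\begin{lemma}\label{lem:wall}
Fix $z\in K\cap\Gamma$ and $a>0$. Let $E_n$ be the event that $Z_n=0$ and $z+Z_j\in K$ for $0\le j\le n$. There is a constant $C$ such that
\begin{enumerate}
\item $q_n(x,z)\le C(1+|x|)^\nu n^{-\alpha}$ for all $x\in K\cap\Gamma$ and $n\ge1$, and
\item $\PP\big(E_n,\ \varphi(z+Z_j)\le a\text{ for some }L\le j\le n-L\big)\le CL^{-1/4}n^{-\alpha}$ for $1\le L\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be the nonempty open set of points whose closed unit ball lies in $K$. Put $N=N_0+\lceil|x|^2\rceil$, where $N_0$ is a large constant. By Theorem \ref{thm:DW}, with probability at least $cN^{-\nu/2}$ the walk from $z$ stays in $K$ for $N$ steps and ends in $\sqrt N\,O\subseteq x+K$. Since $K+K\subseteq K$, survival from such a point is at least as likely as survival from $x$. Hence $cN^{-\nu/2}p_n(x)\le p_n(z)$, and so
\[
p_n(x)=O\big((1+|x|)^\nu n^{-\nu/2}\big).
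\]
Now divide a walk counted by $q_n(x,z)$ into thirds. The first third stays in $K$ starting from $x$. The last third, read backwards, stays in $K$ starting from $z$. Given these steps, the middle third has a prescribed sum, which has probability $O(n^{-\dim H/2})$. The product of the three bounds gives (1).

(2) Let $h$ be one of the linear forms defining $\varphi$. By a union bound and time reversal, it is enough to show that for $1\le j\le n/2$,
\begin{equation}\label{eq:onej}
\PP\big(E_n,\ h(z+Z_j)\le a\big)=O(j^{-5/4}n^{-\alpha}).
\end{equation}
We may assume $j\ge3$. Put $i=\lfloor j/3\rfloor$. The event in (\ref{eq:onej}) implies the following three events.
\begin{itemize}
\item The walk $z+Z$ stays in $K$ during $[0,i]$. This has probability $O(j^{-\nu/2})$.
\item We have $h(Z_t-Z_j)\ge-a$ for all $t\in[2i,j+i]$. This depends only on the steps in that interval. It asks two independent one-dimensional walks of mean zero to stay above $-a$ for at least $i$ steps, so it has probability $O(j^{-1})$.
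\item We have $0<h(z+Z_j)\le a$. Given all the steps outside $[i,2i]$, this has probability $O(j^{-1/2})$.
\end{itemize}
Together they have probability $O(j^{-\nu/2-3/2})$, and they depend only on the first $j+i$ steps. At least $n/3$ steps remain. By (1), the conditional probability that these complete $E_n$ is $O((1+|Z_{j+i}|)^\nu n^{-\alpha})$.

The walks with $|Z_{j+i}|\le\sqrt j\log j$ therefore contribute $O(j^{-3/2}(\log j)^\nu n^{-\alpha})$. By Hoeffding's inequality the others have probability $O(e^{-c\log^2j})$, so they contribute $O(j^\nu e^{-c\log^2 j}n^{-\alpha})$. This proves (\ref{eq:onej}).
\end{proof}

\section{The proofs of Theorems \ref{thm:asym} and \ref{thm:law}}

We start with a single block. An order ideal is determined by its numbers $x_i$ of cells in the rows. Let $D_0$ be the sum of $|d|$ over all triples in $\mathcal T$, and let $\one$ denote a vector of ones.

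\begin{lemma}\label{lem:block}
\begin{enumerate}
\item In an ideal of $W_n$ or of $W_{s,n}$, we have $x_i\ge x_{i'}-|d|$ for each defining triple $(i,i',d)$. Hence $|x_i-x_{i'}|\le D_0$ for two rows of the same block.
\item We have $e(W_{s,n})\sim c_s\rho_s^n$ with $c_s>0$. For fixed $L$, the joint law of the first $L$ and the last $L$ cells of a uniform linear extension of $W_{s,n}$ converges, if the columns of the last cells are counted from the right.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x_{i'}>|d|$, and put $j=x_{i'}-\max(d,0)$. Both $(i,j)$ and $(i',j+d)$ exist, and the second lies in the ideal. Thus $x_i\ge j$. The last claim follows by summing along a directed path.

(2) Let $J$ be the set of integer vectors $x$, indexed by $B_s$, that have sum $0$ and satisfy $x_i\ge x_{i'}-d$ for all triples inside $B_s$. It is finite because $B_s$ is strongly connected. Let $M$ be large and $M\le j\le n-M$. By (1), the rows of an ideal with $k_sj$ cells all end far from the sides of the rectangle. So these ideals are exactly the vectors $x+j\one$ with $x\in J$.

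Let $A(x,x')$ be the number of saturated chains of ideals from $x+j\one$ to $x'+(j+1)\one$. It does not depend on $j$ or $n$. For large $N$ we have $x\le x'+N\one$ for all $x,x'\in J$, and nested ideals are joined by a saturated chain. Thus $A$ is primitive.

Now $e(W_{s,n})=u^{\mathsf T}A^{n-2M}v$ for positive vectors $u,v$ that do not depend on $n$. If $M\ge L$, prescribing the first and last $L$ cells only replaces $u,v$ by nonnegative vectors that do not depend on $n$. Both claims follow from the Perron--Frobenius theorem, with $\rho_s$ the Perron root of $A$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:asym}.}

\medskip\noindent
Choose independent uniform linear extensions $\sigma_s$ of the posets $W_{s,n}$. Independently, choose a word $w$ of length $kn$ whose letters are independent and equal $s$ with probability $k_s/k$. If each $s$ occurs $k_sn$ times in $w$, label the rectangle by giving the label $t$ to the next unused cell of $\sigma_{w_t}$. Every labeling that respects the relations inside the blocks arises exactly once. Let $G_n$ be the event that $w$ has this content and the labeling is a linear extension of $W_n$. Then
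\begin{equation}\label{eq:factor}
e(W_n)=\PP(G_n)\prod_{s=1}^m e(W_{s,n})\,(k/k_s)^{k_sn}.
\end{equation}
By Lemma \ref{lem:block}, it remains to show that $n^\alpha\PP(G_n)$ has a positive limit. If $K=H$, then $G_n$ is only a condition on the content of $w$, and Stirling's formula suffices. So assume that $K\ne H$, and put $\varphi(y)=\min_{s\prec s'}(y_s-y_{s'})$.

\medskip\noindent\emph{Step 1: the walk.}
Let $k_sY_s(t)$ be the number of letters $s$ among $w_1,\dots,w_t$, and set $Z_j=Y(kj)-j\one$. This is a walk with independent steps on the lattice $\Gamma=\{y\in H:k_sy_s\in\mathbb Z\text{ for all }s\}$. The word $w$ has the right content exactly when $Z_n=0$.

The steps have mean zero. For $y\in H$, the inner product $\langle Z_1,y\rangle$ is a sum of $k$ independent variables, each equal to $y_s$ with probability $k_s/k$. Its variance is $\sum_s k_sy_s^2=|y|^2$, so the covariance is the identity. This is the source of the masses. The possible steps include $0$ and the vectors $\mathbf e_s/k_s-\mathbf e_{s'}/k_{s'}$, which generate $\Gamma$.

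For an integer $b\ge1$, let $U_b$ be the weakly increasing word in which $s$ occurs $kk_s(m+1-s)b$ times. Let $V_b$ be the weakly increasing word in which $s$ occurs $kk_s\,sb$ times. While $U_b$ is read we have $Y_1\ge\dots\ge Y_m$, and the walk ends at $b$ times a fixed point of $K$. The word $V_b$, read backwards, does the same for $-Z$. Thus (R) holds.

\medskip\noindent\emph{Step 2: violations.}
Suppose that $Z_n=0$. A \emph{violation at time $t$} is a defining relation $(i,j)<(i',j+d)$, with $i\in B_s$, $i'\in B_{s'}$ and $s\prec s'$, such that $(i',j+d)$ has label $t$ and $(i,j)$ has a larger label.

By Lemma \ref{lem:block}, the number of labels at most $t$ in any row of $B_s$ is within $D_0$ of $Y_s(t)$. So such a violation forces
\begin{equation}\label{eq:viol}
w_t=s'\qquad\text{and}\qquad Y_s(t)-Y_{s'}(t)<3D_0.
\end{equation}
If there is no violation at all, the same lemma gives $\varphi(Y(t))\ge-3D_0$ for all $t$. With $D=3D_0+k$ we conclude:
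\begin{enumerate}
\item[(a)] on $G_n$ we have $\varphi(Z_j)>-D$ for all $j$;
\item[(b)] a violation at a time in $(k(j-1),kj]$ forces $\varphi(Z_j)<D$.
\end{enumerate}
Fix $z\in\Gamma$ with $\varphi(z)\ge D$, and define $E_n$ as in Lemma \ref{lem:wall}. By (a), $G_n\subseteq E_n$.

\medskip\noindent\emph{Step 3: the lower bound.}
Fix a large $b$, and require $w$ to begin with $U_b$ and end with $V_b$. By (\ref{eq:viol}) there is no violation during $U_b$. There is none during $V_b$ either, because all earlier blocks are complete when a letter is read there.

Let $x$ be the position of the walk at the end of $U_b$, and $y$ the position it must have at the start of $V_b$. They do not depend on $n$, and they lie in $z+K$ when $b$ is large. If the walk goes from $x$ to $y$ inside $z+K$, then $\varphi(Z_j)>D$ on the way, and (b) excludes all other violations. Hence $\PP(G_n)\ge c\,q_{n-L_0}(x-z,y-z)$ for constants $c>0$ and $L_0$. By Theorem \ref{thm:DW}, $\liminf n^\alpha\PP(G_n)>0$.

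\medskip\noindent\emph{Step 4: convergence.}
Let $G_{n,L}$ be the event that $E_n$ holds and there is no violation at the first $kL$ or the last $kL$ times. Then $G_n\subseteq G_{n,L}$. By (b) and Lemma \ref{lem:wall}(2),
\begin{equation}\label{eq:gap}
0\le\PP(G_{n,L})-\PP(G_n)\le CL^{-1/4}n^{-\alpha}.
\end{equation}

Fix $L$. Condition on the first and last $kL$ letters of $w$, and on the first and last $kL$ cells of each $\sigma_s$. There are finitely many possibilities, and their probabilities converge by Lemma \ref{lem:block}. For large $n$, and given $Z_n=0$, these data decide whether there is a violation at either end. They also decide whether $z+Z_j\in K$ for $j\le L$ and for $j\ge n-L$. So the conditional probability of $G_{n,L}$ is either $0$ or $q_{n-2L}(x,y)$, with $x$ and $y$ independent of $n$.

By Theorem \ref{thm:DW}, $n^\alpha\PP(G_{n,L})$ converges to a finite limit. Letting $L\to\infty$ in (\ref{eq:gap}) shows that $n^\alpha\PP(G_n)$ converges as well. The limit is positive by Step 3. \qed

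\medskip
Step 4 applies without change if we also prescribe finitely many initial and final letters of $w$. So, conditionally on $G_n$, the joint law of the first $kM$ and the last $kM$ letters converges for each $M$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:law}.}

\medskip\noindent
Standard tableaux are the linear extensions of the periodic poset with triples $(i,i,1)$ and $(i,i+1,0)$. Its blocks are single rows, so a uniform tableau is the same thing as the word $w$ conditioned on $G_n$.

Suppose that $F$ has a $P$-match starting in column $c$. Since $P$ is not row-reading, $F(i+1,c)<F(i,c+\ell-1)$ for some $i$. At time $t=F(i+1,c)$ we therefore have $Y_i(t)-Y_{i+1}(t)<\ell$. By Lemma \ref{lem:wall}(2), outside an event of conditional probability $O(L^{-1/4})$, all such times are among the first or last $kL$. All $P$-matches then lie in the first or last $L'=kL+\ell$ columns.

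If the first $L'$ columns are not filled by time $kM$, then the letter $k$ occurs fewer than $L'$ times among the first $kM$ letters. For fixed $L$, the unconditional probability of this is exponentially small in $M$. By Lemma \ref{lem:wall}(1), conditioning on $G_n$ multiplies it by $O(M^\nu)$, uniformly in $n\ge2M$. The other end is symmetric.

So, up to an arbitrarily small probability, $\mch F$ is for all large $n$ a fixed function of the first and last $kM$ letters. Their joint law converges. Hence the laws of $\mch F$ form a Cauchy sequence in total variation.

Finally, add the triples $(i,i+1,1-\ell)$. In a linear extension of the new poset, every $\ell$ consecutive columns are row-reading, so there is no $P$-match. The new poset has the same $\rho$ and $\alpha$. By Theorem \ref{thm:asym}, its linear extensions make up a positive limiting fraction of $St_{n^k}$. \qed

\section{The proofs of Theorems \ref{thm:rect} and \ref{thm:class}}

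Call an array indexed by $\mathbb N^r$ \emph{holonomic} if its generating function is D-finite. We use the following known facts.
\begin{enumerate}
\item[(F1)] Algebraic series are D-finite. The indicator of a set defined by a Boolean combination of integer linear inequalities is holonomic. Holonomic arrays are closed under sums, pointwise products, adding an index, and summing over an index when all the sums are finite \cite{Lip}. In particular they are closed under integer affine substitutions of the indices.
\item[(F2)] Suppose that an integer sequence is asymptotic to $C\rho^nn^{-\alpha}$ with $C>0$. If $\alpha$ is irrational, its series is not D-finite \cite[Theorem 3]{BRS}. If $\alpha$ is a positive integer, its series is not algebraic \cite{Fl}.
\item[(F3)] The series counting the words of a language by letter content is rational for a regular language. It is algebraic for an unambiguous context-free language, and in particular for the language of a deterministic one-counter automaton \cite{CS}. If an unambiguous context-free language has $\sim C\rho^nn^{-\alpha}$ words of length $kn$, then $\alpha\le3/2$ \cite{BD}.
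\end{enumerate}

To $P\in St_{2^k}$ we attach the triples
\[
(i,i',0)\ \text{ if } i<i',\qquad
(i,i',1)\ \text{ if } P(i,1)<P(i',2),\qquad
(i,i',-1)\ \text{ if } P(i,2)<P(i',1).
\]
They create no cycle, because a fully matched array of real numbers can be built one column at a time. Clearly $e(W_n)=\full_n^P$.

There is always an arrow $i\to i+1$. If $P$ does not split at $i$, then $(i+1,i,1)$ is a triple. If $P$ splits at $i$, then no arrow leads from a row above $i$ to a row at most $i$. So the blocks are the factors of $P$, they are linearly ordered, and $e(W_{s,n})=\full_n^{P_s}$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:rect}.}

\medskip\noindent
The asymptotic formula is now a case of Theorem \ref{thm:asym}. For $m=2$ we have $\alpha=3/2$. For $m\ge3$ the cone lies in a half-space, so $\nu\ge1$ and $\alpha\ge2$. This gives the ``only if'' parts of (1) and (2), the second by (F3).

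Encode a filling by the word whose $t$-th letter is the row containing $t$, and mark the last occurrence of each letter. Let $x_i$ count the letters $i$ read so far, and consider the \emph{gaps} $x_i-x_{i+1}$. A correctly marked word encodes a fully matched filling exactly when the following hold.
\begin{itemize}
\item All gaps are $0$ at the end.
\item Just after a letter $i'$ is read, $x_i\ge x_{i'}-d$ for every triple $(i,i',d)$. Triples with $d=-1$ are ignored if the letter is marked.
\end{itemize}
These tests compare sums of consecutive gaps with $0$ or $\pm1$. They force all gaps to be nonnegative, and they force the $i$-th gap to be $0$ or $1$ unless $P$ splits at $i$. So they can be carried out by a finite automaton if $m=1$, and by a deterministic one-counter automaton if $m=2$. With (F3), this proves (1) and (2).

Let $m=3$. The inner normals of the two walls of $K$ are $\mathbf e_1/k_1-\mathbf e_2/k_2$ and $\mathbf e_2/k_2-\mathbf e_3/k_3$. Their squared norms are $1/k_1+1/k_2$ and $1/k_2+1/k_3$, and their inner product is $-1/k_2$. So the angle $\theta$ of the wedge is acute and satisfies
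\[
\cos^2\theta=\frac{k_1k_3}{(k_1+k_2)(k_2+k_3)},\qquad\text{that is,}\qquad \tan^2\theta=\frac{k\,k_2}{k_1k_3}.
\]
If $\theta/\pi$ is rational, then $2\cos2\theta$ is both rational and an algebraic integer. Then $\theta$ is $\pi/6$, $\pi/4$ or $\pi/3$, and $\alpha$ is $7$, $5$ or $4$. Otherwise $\alpha$ is irrational. Part (3) now follows from (F2). Part (4) follows from (F1) and the sufficiency in Theorem \ref{thm:class}, which we prove next. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:class}.}

\medskip\noindent\emph{Sufficiency.}
Suppose that $m\le2$ or $m=k$. The triples of $P$ define a poset on the cells of $\lambda/\mu$ with $\full^P_{\lambda/\mu}$ linear extensions. A vector $x$ with $\mu\le x\le\lambda$ is an order ideal if and only if, for each triple $(i,i',d)$, the integer intervals $(x_i,\lambda_i]$ and $(\mu_{i'}-d,x_{i'}-d]$ are disjoint. This means that
\begin{equation}\label{eq:ideal}
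x_i=\lambda_i,\quad\text{or}\quad x_{i'}=\mu_{i'},\quad\text{or}\quad \lambda_i\le\mu_{i'}-d,\quad\text{or}\quad x_i\ge x_{i'}-d.
\end{equation}
Every ideal is a partition, and a linear extension is a lattice path from $\mu$ to $\lambda$ through ideals.

Cut out the steps, at most $2k$ in number, that fill the first or last cell of a row. Each remaining piece runs from an ideal $x$ to an ideal $x'$. It moves only the \emph{active} rows, for which $\mu_i<x_i\le x'_i<\lambda_i$. Every other row stays at $\mu_i$ or at $\lambda_i$. Let $N$ be the number of possible pieces from $x$ to $x'$. Then $\full^P_{\lambda/\mu}$ is a sum of products of such numbers, taken over the order of the removed steps and over the end points of the pieces, subject to linear conditions. By (F1), it is enough to show that $N$ agrees with a holonomic array on each of finitely many regions defined by linear inequalities in $\lambda,\mu,x,x'$.

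Let $y$ be a vector between $x$ and $x'$. For a triple involving an inactive row, (\ref{eq:ideal}) is monotone in the other coordinate. It holds at $x$ and at $x'$, so it holds at $y$. For two active rows, (\ref{eq:ideal}) requires $y_i\ge y_{i'}-d$, unless $\lambda_i\le\mu_{i'}-d$. This exception cannot occur when $i<i'$, since then $\lambda_i\ge\mu_i+2\ge\mu_{i'}+2$.

If $m=k$, the conditions say exactly that $y_i>y_{i'}$ for all active $i<i'$. By the reflection principle,
\[
N=\Big(\sum_i(x'_i-x_i)\Big)!\;\det\left[\frac1{(x'_i-x_{i'})!}\right]_{i,i'\text{ active}}.
\]
This is a signed sum of multinomial coefficients, so it is holonomic.

Now let $m\le2$, and let $i<i'$ be consecutive active rows. Call the pair \emph{inert} if $x_i>x'_{i'}$. We claim that all required inequalities across an inert pair hold automatically. Indeed, for active rows $b\le i$ and $b'\ge i'$ we have $y_b\ge x_b>x'_{b'}\ge y_{b'}$. This gives the inequalities for triples from $b$ to $b'$. If $y_{b'}\ge y_b-1$ is required, then its truth at $x$ and at $x'$ forces both rows to stay fixed, so it holds throughout.

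If some row $c$ lies strictly between $i$ and $i'$, then $x_i\ge x_c=x'_c\ge x'_{i'}$. The first inequality is strict if $x_c=\mu_c$, and the last is strict if $x_c=\lambda_c$. So a pair that is not inert has $i'=i+1$. It also has $\lambda_{i+1}>x'_{i+1}\ge x_i>\mu_i$. Unless $P$ splits at $i$, the triples $(i,i+1,0)$ and $(i+1,i,1)$ therefore confine the gap $y_i-y_{i+1}$ to $\{0,1\}$.

Discard the inequalities across inert pairs. Those that remain involve only gaps confined to $\{0,1\}$ and at most one further gap, which is nonnegative. Fix the active rows, the set of remaining inequalities, and the initial values of the confined gaps. Encode a piece by the initial value of the further gap in unary, followed by the sequence of rows that move. These words form a deterministic one-counter language. By (F3), $N$ is a holonomic function of that initial value and of $x'-x$. This proves sufficiency for skew shapes, and the straight shapes are obtained by setting $\mu=\emptyset$.

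\medskip\noindent\emph{Necessity for skew shapes.}
Let $Q$ be the pattern formed by rows $a,\dots,b$ of $P$. Taking $\lambda=(n^b)$ and $\mu=(n^{a-1})$ gives $\full^P_{\lambda/\mu}=\full_n^Q$. So if the series is D-finite, then $f^Q$ is D-finite for every such $Q$. Note that $Q$ splits exactly where $P$ does.

Suppose that $3\le m<k$. If a factor other than the first and the last has $r\ge2$ rows, take it together with one row on each side. Then $Q$ has factor sizes $(1,r,1)$, and $\tan^2\theta=r(r+2)\ge8$. Otherwise the first or last factor has at least two rows, and we can choose $Q$ with factor sizes $(2,1,1)$ or $(1,1,2)$. Then $\tan^2\theta=2$. In both cases Theorem \ref{thm:rect}(3) shows that $f^Q$ is not D-finite.

\medskip\noindent\emph{Necessity for straight shapes.}
Let $\Phi^P$ be the series of straight shapes, and suppose that it is D-finite. This property survives the deletion of the top row of $P$, by setting $\lambda_k=0$. We claim that it also survives the deletion of the bottom factor. Let $P'$ be the resulting pattern. By (F1), the series
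\[
G(t,y)=\sum_{n,\kappa}\full^P_{(n^{k_1},\kappa)}\,t^ny^\kappa
\]
is D-finite, where $\kappa$ runs over the partitions with at most $k-k_1$ parts and $\kappa_1\le n$.

Fix $\kappa$. A tableau counted here is a shuffle of one counted by $\full_n^{P_1}$ with one counted by $\full_\kappa^{P'}$. Conversely, a shuffle is admissible as soon as all cells of $\kappa$ come after the first $\kappa_1+1$ columns of the bottom factor. By Lemma \ref{lem:block}, those columns are filled within a number of steps of that factor which is bounded as $n\to\infty$. Hence
\[
\full^P_{(n^{k_1},\kappa)}\sim c_1\rho_1^n\,\frac{(k_1n)^{|\kappa|}}{|\kappa|!}\,\full_\kappa^{P'}.
\]
Put $\varepsilon=1-\rho_1t$ and $\Psi=\varepsilon\,G(t,\varepsilon y)$. As $t\uparrow1/\rho_1$, the coefficient of $y^\kappa$ in $\Psi$ tends to $c_1k_1^{|\kappa|}\full^{P'}_\kappa$.

A differential equation for $G$ in the variable $y_i$ gives one for $\Psi$. Multiply it by the power of $\varepsilon$ that makes its coefficients polynomials in $\varepsilon$ and $y$, not all divisible by $\varepsilon$. Letting $\varepsilon\to0$ in each coefficient of $y$ gives a nontrivial equation in $y_i$ for $\Phi^{P'}(k_1y)$. This proves the claim.

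Now let $(a,b,c)$ be the sizes of any three consecutive factors of $P$. For each $1\le c'\le c$, the two deletions produce a pattern $Q$ with factor sizes $(a,b,c')$ and with $f^Q$ D-finite. By Theorem \ref{thm:rect}(3),
\[
\frac{b(a+b+c')}{ac'}\in\Big\{\frac13,1,3\Big\}\qquad\text{for all }1\le c'\le c.
\]
For $c'=1$ this ratio exceeds $b$, so it equals $3$, and $(a,b)$ is $(1,1)$ or $(6,2)$. For $c'=2$ the ratio would then be $2$ or $5/3$, so $c=1$. Every consecutive triple is thus $(1,1,1)$ or $(6,2,1)$. No allowed triple starts with $2,1$ or ends with $6,2$. So if $m\ge3$, either $m=k$ or the factor sizes are exactly $(6,2,1)$. \qed

\section{Computing $\full_n^P$}

\noindent{\bf Proof of Theorem \ref{thm:formula}.}

\medskip\noindent
Identify the set partitions with the words that have $n$ copies of each letter $1,\dots,k$ and whose first occurrences appear in increasing order. The sign in the theorem is the sign of the order of the last occurrences.

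A \emph{collision} is a prefix in which two letters occur equally often, at least once and at most $n-1$ times. At the first collision the two letters are unique. Exchange them in the rest of the word. This keeps all first occurrences and swaps two last occurrences, so it is a sign-reversing involution on the words with a collision.

Let $F(i,j)$ be the position of the $j$-th letter $i$. By induction on $j$, a word has no collision exactly when $F(i,j+1)<F(i+1,j)$ for all $i<k$ and $j<n$. These are the fillings counted by $\full_n^{R_k}$, and they have sign $+1$. This proves the first claim.

Let $k=3$. For each letter $i$ choose $n$ independent uniform points of $[0,1]$, with minimum $a_i$ and maximum $b_i$. Put $s_{ij}=\sgn(a_j-a_i)$ and $t_{ij}=\sgn(b_j-b_i)$. The sign of the order of the minima is $s_{12}+s_{23}+s_{31}$, and similarly for the maxima. Each set partition corresponds to six words, so by symmetry
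\[
\frac{n!^3}{(3n)!}\full_n^{R_3}
=\frac16\,\EE\big[(s_{12}+s_{23}+s_{31})(t_{12}+t_{23}+t_{31})\big]
=\frac12\,\EE[s_{12}t_{12}]-\EE[s_{12}t_{13}].
\]
We have $s_{12}t_{12}=-1$ exactly when the first and last of the $2n$ points have the same letter. So $\EE[s_{12}t_{12}]=1/(2n-1)$. Conditioning on $a_1$ and $b_1$ gives
\[
\EE[s_{12}t_{13}]=\EE\big[(2(1-a_1)^n-1)(1-2b_1^n)\big]=1-4\,\EE\big[(1-a_1)^nb_1^n\big].
\]
Put $u=a_1$, $v=1-b_1$ and $r=b_1-a_1$. Then $(1-a_1)b_1=r+uv$, and $(u,v)$ has density $n(n-1)r^{n-2}$. The binomial theorem and Dirichlet's integral give
\[
\EE\big[(1-a_1)^nb_1^n\big]=n(n-1)\sum_{j=0}^n\binom nj\frac{j!^2\,(2n-2-j)!}{(2n+j)!},
\]
and the formula follows. \qed

\medskip
For $n=2,3,4$ the formula gives $1,4,29$. We close with three remarks.

First, Theorem \ref{thm:rect} also gives the asymptotics for two-column patterns $P$ that are not standard. Cut $P$ wherever an increasing row is adjacent to a decreasing row. In a fully matched filling, all entries below such a cut are smaller than all entries above it. To see this, compare through the last column if the lower row increases, and through the first column otherwise. So $\full_n^P$ is the product of the counts for the pieces, and each piece is a standard tableau or the mirror image of one.

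Second, each kind of behavior in Theorem \ref{thm:rect}(1)--(3) is common. There are $\prod_s C_{k_s-1}$ patterns with factor sizes $k_1,\dots,k_m$, where $C_j$ is a Catalan number. We have $C_{k-j}/C_k\to4^{-j}$ and $\sum_{j\ge1}C_{j-1}4^{-j}=1/2$. It follows that, as $k\to\infty$, the proportion of $St_{2^k}$ with $m$ factors tends to $m/2^{m+1}$, and typically all factors but one have bounded size. When two of three sizes are fixed, $\tan^2\theta$ is strictly monotone in the third. So in the limit $f^P$ is rational for $1/4$ of the patterns, algebraic but not rational for at least $1/4$, and not D-finite for at least $3/16$.

Third, we have not completed the classification for rectangles alone. It is open when $4\le m<k$, and when $m=3<k$ and $\tan^2\theta\in\{\frac13,1,3\}$. By (F2), $f^P$ can be D-finite only if $\nu$ is rational. For $m\ge4$, however, we know no way to prove that the eigenvalue of a spherical simplex gives an irrational $\nu$. The same obstacle arises for solid standard tableaux \cite{Padhi}. We conjecture that the criterion of Theorem \ref{thm:class} holds for rectangles too, so that $\full_n^P$ is P-recursive only when $m\le2$ or $m=k$.

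\end{document}
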